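\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Epimorphisms of knot groups and volume]{Decrease of hyperbolic volume
under epimorphisms from groups of spacious knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an epimorphism of knot groups which kills the longitude at least
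halves the volume, up to an error term governed by the short loops in its
kernel. The factor two is optimal. This answers a question of Silver and
Whitten for all knots whose complement, or only its infinite cyclic covering,
has large injectivity radius on most of the volume.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a question of Silver and Whitten on the behaviour
of the volume under epimorphisms of knot groups. We begin with the question and
with what is known about it.

Let $K$ be a knot in $S^3$ with exterior $X_K$, group $\pi_K$, meridian $\mu$
and longitude $\lambda$. Let $H_K$ be the disjoint union of the interiors of the
hyperbolic pieces in the JSJ decomposition of $X_K$, equipped with their
complete hyperbolic metrics, and put $\Vol(K):=\vol(H_K)$. Up to a universal
factor, this is the Gromov invariant of $K$, see \cite{So}. Let $K'$ be a second
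knot and let
\begin{align*}
\varphi\colon\pi_K\to\pi_{K'}
\end{align*}
be an epimorphism. One calls $\varphi$ peripheral if it maps a peripheral
subgroup into a peripheral subgroup. Silver and Whitten asked whether the
existence of a peripheral epimorphism implies
\begin{align}\label{eqSW}
\Vol(K')\leq\Vol(K),
\end{align}
see \cite[Section 4, Q6]{SW}. If $\varphi(\lambda)\neq1$, then $\varphi$ is
induced by a proper map of non-zero degree, and \eqref{eqSW} follows from
Gromov's degree inequality \cite{Gr}. In this way Silver and Whitten obtained
\eqref{eqSW} for two-bridge knots $K$. The difficulty lies in the case
$\varphi(\lambda)=1$, which occurs for example for symmetric unions \cite{BKN}.
Here the degree vanishes and the Gromov norm gives no information.

Agol and Liu \cite{AL} bounded $\Vol(K')$ for every epimorphism by a multiple of
the presentation length of $\pi_K$. This length is not bounded in terms of
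$\Vol(K)$. The analogue of \eqref{eqSW} for the genus, a problem of Simon, was
recently proved by S\'anchez-Peralta \cite{SP}, following work of Friedl and
L\"uck \cite{FL}.

Our main result is a comparison of the two volumes in degree zero. To state it,
let $x$ be a point of a component $\Gamma\backslash\HH^3$ of $H_K$, regard
$\Gamma$ as a subgroup of $\pi_K$, choose a lift $\tilde x$ of $x$, and put
\begin{align}\label{defr}
r_\varphi(x):=\tfrac12\inf\{d(\tilde x,\gamma\tilde x)\colon
\gamma\in\Gamma\cap\ker\varphi,\ \gamma\neq1\}\in(0,\infty].
\end{align}
This is the injectivity radius above $x$ of the covering defined by $\varphi$.
It is at least as large as the injectivity radius of $H_K$ at $x$.

\begin{thrm}\label{Mainthrm}
There is an absolute constant $C_0\geq1$ with the following property. If $K$ and
$K'$ are knots and $\varphi\colon\pi_K\to\pi_{K'}$ is an epimorphism with
$\varphi(\lambda)=1$, then
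\begin{align}\label{EqMain}
2\Vol(K')\leq\Vol(K)+C_0\int_{H_K}\frac{dx}{\sqrt{1+r_\varphi(x)}}.
\end{align}
\end{thrm}

No assumption is made on the two knots or on the image of the meridian. The
inequality is sharp for every $K'$. Indeed, let $K$ be the connected sum of $K'$
and its reversed mirror image, and let $\varphi$ be obtained by folding $X_K$
along the annulus fixed by the reflection. Then $\varphi(\lambda)=1$ and
$\varphi$ is injective on each hyperbolic piece. Thus $r_\varphi=\infty$ and
equality holds in \eqref{EqMain}.

One can pass to a hypothesis which involves only $K$. Let $r_K$ be the function
\eqref{defr} for the abelianization $\pi_K\to\Z$. For $R\geq1$ we call $K$
\emph{$R$-spacious} if
\begin{align*}
\vol\{x\in H_K\colon r_K(x)<R\}\leq\Vol(K)/R.
\end{align*}
The word is borrowed from Kent and Purcell. They constructed, for every $R$,
hyperbolic knots which satisfy this condition even with the injectivity radius
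of $H_K$ in place of $r_K$, see \cite[Theorem 1.1]{KP}.

\begin{cor}\label{Maincor}
Let $K$ be an $R$-spacious knot and let $\varphi\colon\pi_K\to\pi_{K'}$ be an
epimorphism. Assume that $\varphi$ is peripheral or that $K'$ is hyperbolic.
Then $\varphi$ is induced by a proper map of degree $\pm1$, or
\begin{align}\label{EqCor}
\Vol(K')\leq\Bigl(\frac12+\frac{C_0}{\sqrt R}\Bigr)\Vol(K).
\end{align}
In particular, if $R\geq4C_0^2$, then $\Vol(K')\leq\Vol(K)$.
\end{cor}

Thus the question of Silver and Whitten has a positive answer for all
sufficiently spacious knots $K$ and all targets $K'$. We emphasize that we do
not settle it for arbitrary $K$, see Remark \ref{lastrem}.

Let us outline the proof. We put $G:=\pi_{K'}$ and study the $L^2$-torsion of
the $G$-covering of $X_K$ defined by $\varphi$. The use of this covering goes
back to Friedl and L\"uck \cite{FL}, and it is $L^2$-acyclic by the theorem of
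S\'anchez-Peralta.

The first step is algebraic. The Alexander module of $K$ over $\Z G$ has the
corresponding module of $K'$ as a quotient. If the degree is zero, Poincar\'e
duality produces a second copy of the latter module, in dual form, inside the
kernel. What remains is presented by an integral matrix and therefore has
determinant at least one. By the formula of L\"uck and Schick \cite{LS}, the
torsion is then at least $2\Vol(K')/6\pi$. This is a non-commutative counterpart
of the square factor which Kinoshita and Terasaka \cite{KT} found in the
Alexander polynomial of a symmetric union.

In the second step we bound the torsion from above by means of heat kernels. The
comparison with $\HH^3$ for bounded time is the one used by Bergeron and
Venkatesh \cite{BV}. We have no spectral gap, but small eigenvalues on $1$-forms
only decrease the torsion. The same observation underlies L\^e's upper bound for
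homological torsion \cite{Le}. The resulting estimate requires bounded geometry,
which fails near short geodesics in $\ker\varphi$. In a third step we therefore
change $X_K$ by Dehn surgeries along short slopes. We show that these can be
chosen so that acyclicity, and with it the lower bound, is preserved.

Section \ref{secL2} contains the facts about $L^2$-torsion which we need. The
three steps are carried out in sections \ref{secdual}, \ref{secheat} and
\ref{secsurg}. In section \ref{lastsec} we deduce Theorem \ref{Mainthrm} and
Corollary \ref{Maincor}.

We finally mention that a parallel question of Gordon concerns ribbon
concordance. For fibered knots it was recently answered by Agol and Ren
\cite{AR}, who use bounded cohomology.

\section{$L^2$-torsion with coefficients in a knot group}\label{secL2}

Our results are obvious if $K'$ is trivial. So we fix a non-trivial knot $K'$
and put $G:=\pi_{K'}$ and $\Lambda:=\Z G$. The group $G$ is torsion-free and
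residually finite. It satisfies the Atiyah conjecture, so the division closure
$\D$ of $\Q G$ in the algebra of operators affiliated to the von Neumann algebra
of $G$ is a skew field, and $L^2$-Betti numbers over $G$ are dimensions of
homology groups with coefficients in $\D$, see \cite[Theorem 3.2]{FL} and
\cite[Section 2.2]{SP}. We need the following consequence of the theorem of
S\'anchez-Peralta that $\D$ is the universal skew field of fractions of $\Q G$.

\begin{prop}\label{PropSP}
Let $C_*$ be a finite complex of finitely generated free $\Lambda$-modules. If
$\Q\otimes_\Lambda C_*$ is acyclic, then so is $\D\otimes_\Lambda C_*$.
\end{prop}
\begin{proof}
See \cite[Theorem 1.5]{SP} and the discussion preceding it.
\end{proof}

For a matrix $A$ over $\Lambda$ let $\det A$ be its Fuglede--Kadison
determinant. If $A$ and $B$ are square matrices of the same size which are
invertible over $\D$, then
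\begin{align}\label{eqdet}
\det(AB)=\det A\cdot\det B,\qquad \det A^*=\det(A\oplus 1)=\det A,
\end{align}
see \cite[Theorem 3.14]{Lu}. Since $G$ is residually finite, every matrix $A$
over $\Lambda$ satisfies
\begin{align}\label{eqdetone}
\det A\geq1,
\end{align}
see \cite[Theorem 13.3]{Lu}. In particular, matrices which are invertible over
$\Lambda$ have determinant one.

By a \emph{marked} complex we mean a finite CW-complex $Y$ together with a
principal $G$-covering $\widehat Y\to Y$. If $Y$ is connected, this is given by
a homomorphism $\pi_1(Y)\to G$, which is surjective if and only if $\widehat Y$
is connected. Subcomplexes inherit a marking. A connected subcomplex, or a loop,
is called \emph{null} if the covering is trivial over it. We call $Y$
\emph{acyclic} if $H_*(Y;\D)=0$. In this case we put
\begin{align*}
\tau(Y):=\sum_p(-1)^p\log\det\partial_p,
\end{align*}
where the $\partial_p$ are the cellular boundary maps of $\widehat Y$. This is
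the negative of the $L^2$-torsion as normalized in \cite{Lu}. By
\eqref{eqdetone}, all complexes are of determinant class, and $\tau$ is
invariant under homotopy equivalences which respect the markings. If $Y_1$,
$Y_2$ and $Y_1\cap Y_2$ are acyclic subcomplexes, then so is their union, and
\begin{align}\label{eqsum}
\tau(Y_1\cup Y_2)=\tau(Y_1)+\tau(Y_2)-\tau(Y_1\cap Y_2).
\end{align}
For these facts we refer to \cite[Theorem 3.93]{Lu}. If $X_{K'}$ is marked by
its universal covering, then it is acyclic, and by \cite[Theorem 0.7]{LS}, see
also \cite[Theorem 4.3]{Lu}, one has
\begin{align}\label{eqLS}
\tau(X_{K'})=\frac{\Vol(K')}{6\pi}.
\end{align}

\begin{lem}\label{Lemzero}
Let $Y$ be a non-null circle, a non-null torus, or an orientable Seifert
manifold with non-empty boundary whose regular fibre is not null. Then $Y$ is
acyclic and $\tau(Y)=0$.

If a marked $3$-manifold is cut along disjoint non-null separating tori, then it
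is acyclic if and only if all pieces are, and in this case its torsion is the
sum of the torsions of the pieces.
\end{lem}
\begin{proof}
For a circle the only boundary map is $g-1$, where $g\in G$ has infinite order.
Its determinant is the Mahler measure of $z-1$, which is one. In the other two
cases, $Y$ is assembled from finitely many annuli or fibred solid tori along
circles or fibred annuli. All of these can be taken homotopy equivalent to
non-null circles, so \eqref{eqsum} applies. The last statement follows from the
Mayer--Vietoris sequence and \eqref{eqsum}.
\end{proof}

\begin{lem}\label{Lemacyc}
If $X_K$ is marked by an epimorphism $\varphi\colon\pi_K\to G$, then $\mu$ is
not null and $X_K$ is acyclic.
\end{lem}
\begin{proof}
The element $\varphi(\mu)$ generates the abelianization of $G$, so it is
non-trivial. Since $H_*(X_K,\mu;\Q)=0$, Proposition \ref{PropSP} gives
$H_*(X_K,\mu;\D)=0$. Now apply Lemma \ref{Lemzero} to $\mu$.
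\end{proof}

\section{Poincar\'e duality and a lower bound for the torsion}\label{secdual}

We let matrices act from the right on row vectors. A left $\Lambda$-module $P$
is called \emph{admissible} if $P\cong\coker A$ for a square matrix $A$ over
$\Lambda$ which is invertible over $\D$. Then
\begin{align*}
0\to\Lambda^n\xrightarrow{A}\Lambda^n\to P\to0
\end{align*}
is exact, and we put $|P|:=\det A\geq1$. Let $P^\#:=\Ext^1_\Lambda(P,\Lambda)$,
turned into a left module by the involution of $\Lambda$. Dualizing the
resolution, we see that $P^\#\cong\coker A^*$ is admissible and that $P^{\#\#}$
is naturally isomorphic to $P$.

\begin{lem}\label{Lemmod}
The number $|P|$ does not depend on the choice of $A$, and $|P^\#|=|P|$. If
$p\colon P\to Q$ is a surjection of admissible modules, then $\ker p$ is
admissible and
\begin{align*}
|P|=|\ker p|\cdot|Q|\geq|Q|.
\end{align*}
\end{lem}
\begin{proof}
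Let $A$ and $B$ be matrices of sizes $n$ and $m$ which present $P$ and $Q$ as in
the definition. Let $\alpha\colon\Lambda^n\to P\to Q$ and
$\beta\colon\Lambda^m\to Q$ be the resulting surjections. Each of them factors
through the other. Hence the three maps $(\alpha,0)$, $(\alpha,\beta)$ and
$(0,\beta)$ from $\Lambda^{n+m}$ to $Q$ differ by automorphisms of
$\Lambda^{n+m}$. The kernel of $(0,\beta)$ is the image of $1_n\oplus B$. So
the kernel of $(\alpha,0)$ is the image of an injective matrix
$B'=(1_n\oplus B)V$, where $V$ is invertible over $\Lambda$. This kernel
contains the image of $A\oplus1_m$. Therefore
\begin{align*}
A\oplus1_m=A'B'
\end{align*}
for a square matrix $A'$ with $\coker A'\cong\ker p$. The matrix $A'$ is
invertible over $\D$, and $\det A=\det A'\cdot\det B$ by \eqref{eqdet}.

If $p$ is an isomorphism, then $A'$ is invertible over $\Lambda$, so that
$\det A=\det B$. Thus $|P|$ is well defined. The remaining assertions now follow
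from \eqref{eqdet} and \eqref{eqdetone}.
\end{proof}

We will apply the next proposition to a manifold which is no longer a knot
exterior.

\begin{prop}\label{Proplow}
Let $M$ be a compact connected oriented $3$-manifold whose boundary is a torus,
marked by an epimorphism $\varphi\colon\pi_1(M)\to G$. Assume that $M$ is
acyclic and that $\pi_1(\partial M)$ has a basis $\mu,\lambda$ with
$\varphi(\mu)\neq1$ and $\varphi(\lambda)=1$. Then
\begin{align*}
\tau(M)\geq\frac{2\Vol(K')}{6\pi}.
\end{align*}
\end{prop}
\begin{proof}
Represent $\varphi(\mu)$ by a cellular map from a circle $S$ to a
two-dimensional spine of $X_{K'}$, and let $N\supset S$ be its mapping cylinder.
This is an aspherical $2$-complex with fundamental group $G$. Since
$\varphi(\lambda)=1$, there is a map $f\colon M\to N$ which induces $\varphi$
and whose restriction to $\partial M\cong S\times S^1$ is the projection to $S$
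along $\lambda$. We write $\partial M=F_+\cup F_-$, where $F_+$ and $F_-$ are
annuli parallel to $\mu$ which meet along their boundaries. Then $f$ restricts
to homotopy equivalences $F_\pm\to S$.

Since $\partial M\neq\emptyset$, the manifold $M$ has the homotopy type of a
$2$-complex. Hence each of the pairs $(M,F_\pm)$ and $(N,S)$ is homotopy
equivalent to a pair obtained by attaching cells of dimensions one and two to a
circle. The total spaces and the circles are acyclic. So the relative chain
complexes over $\Lambda$ are given by square matrices which are invertible over
$\D$. In other words, they are free resolutions of the admissible modules
\begin{align*}
P_\pm:=H_1(M,F_\pm;\Lambda),\qquad Q:=H_1(N,S;\Lambda).
\end{align*}
Torsion is additive in short exact sequences of acyclic chain complexes
\cite[Theorem 3.35]{Lu}. Thus Lemma \ref{Lemzero} and \eqref{eqLS} give
\begin{align}\label{eqPQ}
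\log|P_+|=\tau(M),\qquad\log|Q|=\frac{\Vol(K')}{6\pi}.
\end{align}

Let $p_\pm\colon P_\pm\to Q$ be induced by $f$. These maps are surjective.
Indeed, $Q\cong\widetilde H_0(\widehat S)$ since $\widehat N$ is contractible,
the boundary map $P_\pm\to\widetilde H_0(\widehat F_\pm)$ is onto since
$\widehat M$ is connected, and $\widehat F_\pm\to\widehat S$ is bijective on
components. Moreover, the resolutions identify the map
\begin{align*}
f^*\colon H^2(N,S;\Lambda)\to H^2(M,F_-;\Lambda)
\end{align*}
with $p_-^\#\colon Q^\#\to P_-^\#$.

The cap product with the fundamental class $[M]\in H_3(M,\partial M;\Z)$ is an
isomorphism
\begin{align*}
\Phi\colon P_-^\#=H^2(M,F_-;\Lambda)\to H_1(M,F_+;\Lambda)=P_+.
\end{align*}
We apply the naturality of the cap product to $f\colon(M;F_-,F_+)\to(N;S,S)$. It
shows that $p_+\circ\Phi\circ p_-^\#$ is the cap product with
$f_*[M]\in H_3(N,S;\Z)=0$. Thus, if $i\colon L\to P_+$ denotes the inclusion of
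$L:=\ker p_+$, there is a map $j\colon Q^\#\to L$ with
\begin{align*}
i\circ j=\Phi\circ p_-^\#.
\end{align*}
By Lemma \ref{Lemmod}, the module $L$ is admissible and $|P_+|=|L|\cdot|Q|$.
Dualizing the last equation we get
\begin{align*}
j^\#\circ i^\#=p_-^{\#\#}\circ\Phi^\#.
\end{align*}
The right hand side is surjective, because $p_-$ is surjective and $\Phi$ is an
isomorphism. So $j^\#\colon L^\#\to Q^{\#\#}\cong Q$ is surjective, and a second
application of Lemma \ref{Lemmod} gives $|L|=|L^\#|\geq|Q|$. Hence
$|P_+|\geq|Q|^2$, which by \eqref{eqPQ} is the assertion.
\end{proof}

\section{Heat kernels and an upper bound for the torsion}\label{secheat}

By \emph{geometric bounds} we mean a positive lower bound for the injectivity
radius together with upper bounds for the curvature tensor and for each of its
covariant derivatives. In this section we fix geometric bounds, and $c$, $C$
denote positive constants which depend only on them.

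Let $X$ be a complete Riemannian $3$-manifold which satisfies these bounds and
has no compact component. For $x\in X$ let $s(x)\in[0,\infty]$ be the supremum
of all $R$ such that the open ball $B(x,R)$ is isometric, as a pointed
Riemannian manifold, to a ball of radius $R$ in $\HH^3$. We put $s(x)=0$ if
there is no such $R$. Let $k_p(t,x)$ be the trace at $(x,x)$ of the heat kernel
on $p$-forms, and put
\begin{align*}
k(t,x):=3k_0(t,x)-k_1(t,x).
\end{align*}
The leading terms in the small time expansions of $3k_0$ and $k_1$ cancel, and
the expansions are uniform under our bounds. Therefore
\begin{align}\label{eqsmall}
|k(t,x)-a(x)t^{-1/2}|\leq Ct^{1/2},\qquad0<t\leq1,
\end{align}
where $a$ is a universal multiple of the scalar curvature. On $\HH^3$ one has
$k_0=(4\pi t)^{-3/2}e^{-t}$ and $k_1=(4\pi t)^{-3/2}(e^{-t}+2+4t)$, see
\cite{Lo}. So there $k$ equals
\begin{align}\label{eqkH}
k_{\HH}(t):=(4\pi t)^{-3/2}(2e^{-t}-2-4t).
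\end{align}
If $s(x)\geq R\geq1$, then
\begin{align}\label{eqlocal}
|k(t,x)-k_{\HH}(t)|\leq Ce^{-cR^2/t},\qquad t>0.
\end{align}
This is the usual consequence of finite propagation speed, see \cite{CGT} and
\cite[Theorem 2.26]{LS}. Namely, one writes $e^{-t\xi^2}=f_1(\xi)+f_2(\xi)$,
where the Fourier transform of $f_1$ is supported in $[-R/2,R/2]$ and
$(1+\xi^2)^2|f_2(\xi)|\leq Ce^{-cR^2/t}$. The kernel of $f_1(\sqrt\Delta)$ at
$(x,x)$ depends only on $B(x,R)$, and the kernel of $f_2(\sqrt\Delta)$ is
estimated by the Sobolev inequality.

For large time we use the following estimate, which goes back to Chavel and
Feldman \cite{CF}. We give a proof because we need the uniformity of the
constant.

\begin{lem}\label{Lemlarge}
For $t\geq1$ one has $k_0(t,x)\leq Ct^{-1/2}$.
\end{lem}
\begin{proof}
Let $u_t$ be the scalar heat kernel with pole $x$. Put $u:=u_t$ and
$m:=u(x)=k_0(t,x)$. Then $u\geq0$ and $\int u\leq1$. Since
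$u=e^{-t\Delta/2}u_{t/2}$ and $\|u_{t/2}\|^2=m$, the spectral theorem gives
\begin{align*}
\|du\|^2+\|\Delta u\|^2\leq Cm/t.
\end{align*}
Let $x=x_0,x_1,\dots$ be the points at integer distance on a minimizing geodesic
ray from $x$. By the Poincar\'e inequality, elliptic regularity and the Sobolev
inequality, the oscillation of $u$ on $B(x_j,1)$ is at most
\begin{align*}
C\bigl(\|du\|_{L^2(B(x_j,2))}+\|\Delta u\|_{L^2(B(x_j,2))}\bigr).
\end{align*}
No point lies in more than five of the balls $B(x_j,2)$. By the Cauchy--Schwarz
inequality it follows that $u\geq m-C(nm/t)^{1/2}$ on
$\bigcup_{j<n}B(x_j,1)$. For $n=\lfloor cmt\rfloor$ with $c$ small enough, this
lower bound is at least $m/2$. The union has volume at least $n/C$, and so
$nm\leq C$. If $n\geq1$, we get $m^2t\leq C$. If $n=0$, we have $m\leq C/t$.
\end{proof}

\begin{prop}\label{Propup}
Let $Y$ be a closed oriented Riemannian $3$-manifold which is marked and
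acyclic. Assume that $\widehat Y$ satisfies the geometric bounds and has no
compact component. Regard the function $s$ of $\widehat Y$ as a function on $Y$.
Then
\begin{align*}
\tau(Y)\leq\frac{\vol(Y)}{6\pi}+C\int_Y\frac{dx}{\sqrt{1+s(x)}}.
\end{align*}
\end{prop}
\begin{proof}
For an $L^2$-acyclic covering of determinant class of a closed manifold, the
cellular and the analytic $L^2$-torsion coincide. This is the theorem of
Burghelea, Friedlander, Kappeler and McDonald \cite{BFKM}, see
\cite[Theorem 3.149]{Lu}. The Hodge star operator gives $k_p=k_{3-p}$ and hence
$\sum_p(-1)^{p+1}p\,k_p=k$. Thus
\begin{align*}
2\tau(Y)=\frac{d}{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^1t^{z-1}\int_Yk(t,x)\,dx\,dt
+\int_1^\infty\int_Yk(t,x)\,dx\,\frac{dt}t,
\end{align*}
where the first term is defined by analytic continuation and the second
converges absolutely. By \eqref{eqsmall} this reads
$2\tau(Y)=\int_Y\omega(x)\,dx$ with
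\begin{align*}
\omega(x):=\int_0^1\bigl(k(t,x)-a(x)t^{-1/2}\bigr)\frac{dt}t-2a(x)
+\int_1^\infty k(t,x)\frac{dt}t.
\end{align*}
If the same expression is formed with \eqref{eqkH}, the two pure powers of $t$
contribute zero, and one obtains $2(4\pi)^{-3/2}\Gamma(-3/2)=1/3\pi$.

Since $k_1\geq0$, Lemma \ref{Lemlarge} gives $k(t,x)\leq Ct^{-1/2}$ for
$t\geq1$. Together with \eqref{eqsmall} this shows $\omega(x)\leq C$ for all
$x$. Now let $s(x)\geq R\geq1$. Then $a(x)$ has its hyperbolic value, and by
\eqref{eqkH} and \eqref{eqlocal} we get
\begin{align*}
\omega(x)-\frac1{3\pi}=\int_0^\infty\bigl(k(t,x)-k_{\HH}(t)\bigr)\frac{dt}t
\leq C\int_0^Re^{-cR^2/t}\frac{dt}t+C\int_R^\infty t^{-3/2}dt\leq\frac C{\sqrt R}.
\end{align*}
Thus $\omega\leq1/3\pi+C(1+s)^{-1/2}$ everywhere, and it remains to integrate
over $Y$.
\end{proof}

\section{Dehn surgery in the kernel}\label{secsurg}

Suppose that we remove from a marked $3$-manifold a null submanifold bounded by
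a torus and glue in a solid torus. The covering is trivial over the torus, so
the marking extends over the new solid torus, whatever the slope. If the
covering was connected, it remains connected, since each lift of the removed
submanifold has connected boundary. Acyclicity can be lost, but one has the
following lemma.

\begin{lem}\label{Lemfill}
Let $Y$ be an acyclic marked $3$-manifold and let $U$ be a null solid torus in
its interior. Let $Y_0$ be the closure of $Y\setminus U$, and let $a,b$ be a
basis of $H_1(\partial U;\Z)$. Then at least one of the Dehn fillings $Y_0(a)$
and $Y_0(b)$ is acyclic.
\end{lem}
\begin{proof}
Fix a lift of $\partial U$ to $\widehat Y_0$. It defines a class
$[\partial U]\in H_2(Y_0;\D)$ and an additive map $\sigma\mapsto[\sigma]$ from
$H_1(\partial U;\Z)$ to $H_1(Y_0;\D)$. For a primitive class $\sigma$, the
homology $H_*(Y_0(\sigma),Y_0;\D)$ is one-dimensional in degrees two and three
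and vanishes otherwise. The connecting maps send its generators to $[\sigma]$
and $[\partial U]$. So $Y_0(\sigma)$ is acyclic if and only if $[\sigma]$ and
$[\partial U]$ form a basis of $H_*(Y_0;\D)$. This holds for the meridian
$\sigma=pa+qb$ of $U$. Hence $H_1(Y_0;\D)$ is one-dimensional and
$p[a]+q[b]\neq0$. Therefore $[a]$ or $[b]$ is non-zero, and it can replace
$[\sigma]$ in the basis.
\end{proof}

From now on $X_K$ is marked by an epimorphism $\varphi\colon\pi_K\to G$. If $Z$
is a hyperbolic piece of $X_K$, a \emph{filling} of $Z$ is a manifold obtained
by gluing solid tori to all null components of $\partial Z$. We first dispose of
the null pieces, by the desatellite operation used in \cite{AL}, and of the
Seifert pieces.

\begin{lem}\label{LemJSJ}
There is an acyclic marked oriented $3$-manifold $M_1$ with $\widehat M_1$
connected, whose boundary is $\partial X_K$ with its given marking, and which is
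cut by non-null separating tori into the following pieces: one filling of each
non-null hyperbolic piece of $X_K$, and Seifert manifolds with non-null regular
fibre.
\end{lem}
\begin{proof}
We use the description of the JSJ decomposition of a knot exterior given in
\cite{JS} and \cite{Bu}. Every JSJ torus $T$, and also $T=\partial X_K$, bounds
a knot exterior $E_T\subset X_K$. The $E_T$ are nested or disjoint. Each piece
$Z$ has one outer boundary torus $T$, for which $Z\subset E_T$. A Seifert piece
is a torus knot exterior, a cable space or a composing space, and in the last
case its fibre is the meridian of $E_T$.

Since $\pi_1(E_T)$ is normally generated by a meridian, $E_T$ is null as soon as
its meridian is null. In particular, a piece is null if and only if its outer
torus is null. We replace each maximal null $E_T$ by a solid torus whose
meridian is the longitude of $E_T$. There is a map from $E_T$ to this solid
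torus which is the identity on $T$ and an isomorphism on integral homology. As
the covering is trivial over both, the replacement does not change the homology
with coefficients in $\D$. By Lemma \ref{Lemacyc} the new manifold is acyclic.
It consists of the non-null pieces of $X_K$, with solid tori glued to their null
boundary tori.

Let $Z$ be a non-null Seifert piece. If its regular fibre is not null, then none
of its boundary tori is null and we leave it unchanged. Suppose that the regular
fibre is null. Since $G$ is torsion-free, the exceptional fibres are null as
well. A torus knot group is generated by the exceptional fibres, and a composing
space with null fibre is null by the previous paragraph. So $Z$ is a cable
space. The quotient of $\pi_1(Z)$ by the normal closure of all fibres is the
fundamental group of an annulus, and the group of either boundary torus maps
onto it. Hence neither boundary torus is null. A Dehn surgery on the exceptional
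fibre turns $Z$ into $T^2\times[0,1]$, which can be fibred by non-null circles.
By Lemma \ref{Lemzero} this surgery preserves acyclicity. We perform it in each
such piece and obtain $M_1$.
\end{proof}

Next we treat a non-null hyperbolic piece $Z$. We write $Z^\circ$ for the
corresponding component of $H_K$.

\begin{prop}\label{Proppiece}
Let $Z_1$ be an acyclic filling of $Z$. By regluing finitely many disjoint null
solid tori in the interior of $Z_1$ one can obtain an acyclic manifold $Z_2$
with
\begin{align*}
\tau(Z_2)\leq\frac{\vol(Z^\circ)}{6\pi}
+C\int_{Z^\circ}\frac{dx}{\sqrt{1+r_\varphi(x)}},
\end{align*}
where $C$ is an absolute constant.
\end{prop}
\begin{proof}
All constants in this proof are absolute. We write $r=r_\varphi$ and fix
$\varepsilon\in(0,1)$ smaller than the Margulis constant of $\HH^3$.

\emph{Removal of the thin part.} Consider the set
$\{r<\varepsilon/2\}\subset Z^\circ$. It lies in the $\varepsilon$-thin part,
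which consists of cusps and round tubes with disjoint closures. It meets a cusp
if and only if $\varphi$ is not injective on the group of the cusp, and then the
intersection is a horoball neighbourhood of that cusp. Since $G$ is
torsion-free, it meets a tube only if the core is null, and then it contains the
whole tube.

We remove from $Z^\circ$ all cusp components of $\{r<\varepsilon/2\}$ and all
its tube components of radius at least one. The resulting boundary tori will be
called \emph{short}. On them $r=\varepsilon/2$. We also remove small horoball
neighbourhoods of the remaining cusps, and call their boundary tori \emph{far}.
Let $Z_0$ be the compact manifold which is left.

The radius of a Margulis tube tends to infinity, uniformly, as the length of its
core tends to zero \cite{Me}. Therefore $r\geq c$ on $Z_0$. Each component $T$
of $\partial Z_0$ carries a flat metric $h$. Every homotopically non-trivial
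loop in $T$ which is null has length at least $\varepsilon$. For loops which are
non-trivial in $\pi_1(Z)$ this holds because $r\geq\varepsilon/2$ on $T$, and
for multiples of the meridian of a tube because the radius is at least one. The
ratio of boundary area to volume is $2$ for a cusp and $2\coth\rho$ for a tube
of radius $\rho$. Thus
\begin{align}\label{eqarea}
\sum_{T\text{ short}}\area(T)\leq C\vol\{r<\varepsilon/2\}
\leq C\int_{Z^\circ}(1+r)^{-1/2}.
\end{align}

\emph{Choice of the slopes.} The manifold $Z_1$ is obtained from $Z_0$ by gluing
a null solid torus to each null component of $\partial Z_0$. These components
are short. On each of them we choose a Minkowski reduced basis $a,b$ of the
lattice $H_1(T;\Z)$ with respect to $h$. The angle between $a$ and $b$ then lies
in $[\pi/3,2\pi/3]$. Applying Lemma \ref{Lemfill} to one torus after the other,
we obtain an acyclic manifold $Z_2$ in which each of these tori is filled along
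$a$ or along $b$. We name the two classes so that it is filled along $a$.

\emph{Construction of a metric on $Z_2$.} Let $T$ be a component of
$\partial Z_0$. If $T$ is not null, put $h':=h$. If $T$ is null, let $h'$ be the
translation invariant metric in which $a$ and $b$ are orthogonal and have the
same lengths $|a|$, $|b|$ as for $h$. Then $\frac12h'\leq h\leq\frac32h'$.

In suitable Euclidean coordinates $u,v$ for $h$, and with $y\in[0,1/2]$ the
distance from $T$, the hyperbolic metric on the removed side of $T$ is
$dy^2+h_y$, where
\begin{align*}
h_y=e^{-2y}(du^2+dv^2)\quad\text{or}\quad
h_y=\frac{\sinh^2(\rho-y)}{\sinh^2\rho}du^2+\frac{\cosh^2(\rho-y)}{\cosh^2\rho}dv^2,
\quad\rho\geq1.
\end{align*}
Fix a smooth function $\chi\colon[0,1]\to[0,1]$ which equals one on $[0,1/4]$
and zero on $[1/2,1]$. We attach to $T$ the collar $T\times[0,1]$ with the
metric
\begin{align*}
dy^2+\chi(y)h_y+(1-\chi(y))h'.
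\end{align*}
In the coordinates $u,v,y$ this metric is uniformly positive definite, and each
derivative of its coefficients is uniformly bounded.

For $\ell\geq\varepsilon$ let $D_\ell$ be the hyperbolic disc of circumference
$\ell$, enlarged by a collar of width one in which we interpolate, by means of
$\chi$, from the hyperbolic metric to a flat cylinder of circumference $\ell$.
Its area is at most $C\ell$. If $T$ is null, we close up its collar by the
Riemannian product of $D_{|a|}$ and a circle of length $|b|$.

This defines a smooth metric on $Z_2$ which extends the hyperbolic metric of
$Z_0$ and is a product near the boundary. It satisfies
\begin{align}\label{eqadded}
\vol(Z_2\setminus Z_0)\leq C\area(\partial Z_0).
\end{align}

\emph{The estimate.} The boundary of $Z_2$ consists of non-null tori, and it is
not empty since it contains the outer torus of $Z$. Let $Y$ be the double of
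$Z_2$, marked by means of the folding map $Y\to Z_2$. By Lemma \ref{Lemzero} and
\eqref{eqsum}, it is acyclic and $\tau(Y)=2\tau(Z_2)$. The image of $\pi_1(Y)$
in $G$ is non-trivial, hence infinite, so $\widehat Y$ has no compact component.

Moreover, $\widehat Y$ satisfies absolute geometric bounds. The curvature bounds
are clear from the construction. In view of \cite{CGT}, for the injectivity
radius it suffices to see that balls of a fixed small radius have volume bounded
below. For points above $Z_0$ this follows from $r\geq c$, since the hyperbolic
metric was retained up to distance $1/4$ from $Z_0$. Above the collars it
follows from the lower bound for the length of null loops in $T$. Above the
solid tori it follows from $|a|,|b|\geq\varepsilon$. Proposition \ref{Propup}
now gives
\begin{align}\label{eqZ2}
\tau(Z_2)\leq\frac{\vol(Z^\circ)}{6\pi}+C\vol(Z_2\setminus Z_0)
+C\int_{Z_0}(1+s)^{-1/2}.
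\end{align}

For $x\in Z_0$ we have $s(x)\geq\min\{r(x),d(x,\partial Z_0)\}$. As $r$ is
$1$-Lipschitz wherever it is finite, the distance from $x$ to any short torus is
at least $r(x)-1$. Let $\delta(x)\in[0,\infty]$ be the distance from $x$ to the
union of the far tori. It follows that $2(1+s)\geq1+\min\{r,\delta\}$, and hence
\begin{align}\label{eqs}
(1+s)^{-1/2}\leq\sqrt2\,(1+r)^{-1/2}+\sqrt2\,(1+\delta)^{-1/2}
\quad\text{on }Z_0.
\end{align}
Finally we push the far tori out to infinity. This changes neither the marked
manifold $Z_2$ nor the constants. The area of the far tori tends to zero, and so
does $\int_{Z_0}(1+\delta)^{-1/2}$, by dominated convergence. Inserting
\eqref{eqarea}, \eqref{eqadded} and \eqref{eqs} into \eqref{eqZ2}, we obtain the
proposition.
\end{proof}

\section{Proof of the main results}\label{lastsec}

We first prove Theorem \ref{Mainthrm}. Let $M_1$ be the manifold of Lemma
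\ref{LemJSJ}. For each non-null hyperbolic piece $Z$ of $X_K$ it contains a
filling $Z_1$ of $Z$, which is acyclic by Lemma \ref{Lemzero}. We replace each
$Z_1$ by the manifold $Z_2$ of Proposition \ref{Proppiece} and call the result
$M_2$. Again by Lemma \ref{Lemzero}, the manifold $M_2$ is acyclic and
\begin{align*}
\tau(M_2)=\sum_Z\tau(Z_2),
\end{align*}
where the sum runs over the non-null hyperbolic pieces.

Only null solid tori have been reglued. So $\widehat M_2$ is connected, and
$\partial M_2$ is still $\partial X_K$ with its original marking. We have
$\varphi(\lambda)=1$ by assumption and $\varphi(\mu)\neq1$ by Lemma
\ref{Lemacyc}. Thus Proposition \ref{Proplow} applies to $M_2$. Together with
Proposition \ref{Proppiece} it yields
\begin{align*}
\frac{2\Vol(K')}{6\pi}\leq\tau(M_2)\leq\frac{\Vol(K)}{6\pi}
+C\int_{H_K}\frac{dx}{\sqrt{1+r_\varphi(x)}}.
\end{align*}
This is \eqref{EqMain} with $C_0:=\max\{1,6\pi C\}$.\hfill$\square$

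\medskip
We turn to Corollary \ref{Maincor}. The epimorphism $\varphi$ induces an
isomorphism of the abelianizations. So its kernel lies in the commutator
subgroup, and $r_\varphi\geq r_K$. Since $K$ is $R$-spacious, it follows that
\begin{align*}
\int_{H_K}\frac{dx}{\sqrt{1+r_\varphi(x)}}
\leq\Bigl(\frac1R+\frac1{\sqrt R}\Bigr)\Vol(K)\leq\frac{2\Vol(K)}{\sqrt R}.
\end{align*}
If $\varphi(\lambda)=1$, then \eqref{EqCor} follows from Theorem \ref{Mainthrm}.

Now let $\varphi(\lambda)\neq1$. This element has infinite order and is
null-homologous, while $\varphi(\mu)$ generates the abelianization. Hence
$\varphi$ is injective on $\pi_1(\partial X_K)$. The image of this group lies in
a peripheral subgroup, either by assumption or because every subgroup $\Z^2$ of
a hyperbolic knot group does. Since $X_{K'}$ is aspherical, $\varphi$ is induced
by a proper map which restricts to a covering of the boundary tori. Its degree
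$d$ is not zero, and by \cite{Gr} and \cite{So} one has
$|d|\Vol(K')\leq\Vol(K)$. For $|d|\geq2$ this implies \eqref{EqCor}, and for
$|d|=1$ it is \eqref{eqSW}. Finally, if $R\geq4C_0^2$, then \eqref{EqCor} also
implies \eqref{eqSW}.\hfill$\square$

\begin{rem}\label{lastrem}
We expect that \eqref{eqSW} holds for all knots, but our argument does not show
this. The lower bound of Proposition \ref{Proplow} uses no geometric hypothesis.
The whole loss occurs in the upper bound, near the points through which a short
loop in $\ker\varphi$ passes. What we have shown is that in any counterexample
to the question of Silver and Whitten, the set on which $r_\varphi<4C_0^2$ must
occupy more than the proportion $1/(4C_0^2)$ of $H_K$. We do not know whether
the integral in \eqref{EqMain} can be omitted altogether.
\end{rem}

\end{document}
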